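\documentclass[doublecol]{epl2}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\title{Exact thresholds of the diffusion-induced transition\\
in binary fluid mixtures under a temperature ramp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Exact thresholds of the diffusion-induced transition}
\institute{}

\abstract{Slowly cooled binary mixtures demix in repeated waves of
nucleation. Simulations of an advection-reaction-diffusion lattice
model show that these waves change character when the diffusion
coefficient $D$ is about four times the ramp rate $\xi$. Here we
analyse this model exactly in its continuous-time limit. We prove that
secondary waves set in at $D=2\xi$, whatever the flow. When the flow
is slow on the time scale of a wave, the transition consists of four
steps, at $D/\xi=2$, $8/3$, $4$ and $8$, with critical exponents $4$,
$4$, $2$ and $1$. The value $4\xi$ is precisely the point beyond which
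diffusion can protect arbitrarily large regions from nucleation. Under
perfect stirring the steps merge into one essential singularity, and
we find the resulting bimodal composition distribution in closed form.
The kinetic equation of the stirred mixture relaxes to a unique steady
state for every $D>0$.}

\begin{document}
\maketitle

\section{Introduction}

A binary mixture that is driven into its miscibility gap separates
into two phases. After a sudden quench this happens once, and the
domains then coarsen \cite{Bray}. Under a slow temperature ramp,
supersaturation is produced all the time, and experiments show that it
is released in a sequence of nucleation waves
\cite{VSV97,AVV05,LRVH11}.

These oscillations have been described by mean-field and diffusion
models \cite{CVWV03,VAV07,V08}, and by a lattice model that follows
the composition field in a stirred fluid \cite{BV10}. Later work
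related their period to droplet growth and sedimentation
\cite{W14,RLV14}, and found an oscillatory instability of Ostwald
ripening \cite{W25}.

In simulations of the lattice model, Benczik and Vollmer \cite{BV12}
discovered a transition between a weak- and a strong-diffusion regime.
Secondary oscillations appear in a range of diffusion coefficients,
and inside this range the period has a maximum. Data for three ramp
rates $\xi$ placed the maximum at $D_{\rm tr}\simeq4\xi$, with little
dependence on the flow. They also proposed the mechanism: during a
wave, diffusion from fluid that has returned to equilibrium can
\emph{arrest} the remaining fluid before it nucleates. To our
knowledge, the threshold of this arrest has not been derived, and it
has remained open whether it is a true singularity or a crossover.

Here we answer both questions. We first find the exact onset of
secondary oscillations for an arbitrary flow. We then resolve the
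transition into four sharp steps, one of which lies at exactly $4\xi$,
and determine their exponents. Finally we solve the first wave in a
perfectly stirred mixture, and study the long-time fate of the
oscillations. All results are analytical.

\section{The model}

We use the rules of \cite{BV10,BV12}. Each of the $M=N^2$ cells of a
periodic square lattice, $N\ge12$, carries a normalized composition
$0<\sigma_i\le1$, where $\sigma=1$ is equilibrium. A time step $\tau$
starts with the ramp and diffusion,
\begin{equation}
\sigma_i\to(1-\xi\tau)\,[\sigma_i+D\tau(\bar\sigma_i-\sigma_i)],
\label{step}
\end{equation}
where $\bar\sigma_i$ is the average over the four nearest neighbours.
Next, each cell nucleates independently with probability
\begin{equation}
a(\sigma_i)=\min\{1,\kappa(\theta-\sigma_i)_+\},
\end{equation}
where $y_+=\max\{y,0\}$. A nucleating cell resets the $3\times3$
\emph{block} centred on it to $\sigma=1$. Finally, the flow permutes
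the cells. We allow any sequence of permutations that is independent
of the nucleation events, and labels move with the cells. The merging
of droplets does not act on $\sigma$, and we leave it out.

We start from $\sigma_i\equiv\theta$ and keep $0<\theta<1$ and
$\kappa>0$ general. Numbers refer to $\theta=2/3$, which together with
$\kappa=3$ is the choice of \cite{BV12}. We write
\begin{equation}
D_c=\frac{\xi\theta}{1-\theta},\qquad w=\frac{D}{D_c},\qquad
T_0=\frac1\xi\ln\frac1\theta .
\end{equation}
The symbols $c$ and $C$ denote positive constants.

Since $a$ is a probability per step, the waves become short in the
continuous-time limit $\tau\to0$. To resolve the first wave we
introduce
\begin{equation}
\delta=\sqrt{\frac{\tau}{\kappa\xi\theta}},\qquad s=\frac t\delta,
\qquad x_i=\frac{\theta-\sigma_i}{\xi\theta\delta},
\end{equation}
and call $x_i$ the \emph{depth} of the cell. One step advances $s$ by
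$h=\tau/\delta$, and the nucleation probability is $h(x_i)_+$.

Equation~\eqref{step} changes a composition by at most $(\xi+D)\tau$.
For bounded $s$, cells that have been reset therefore have
$\sigma=1-O(\delta)$, and all others have $\sigma=\theta+O(\delta)$.
If an unreset cell has $n_i$ reset nearest neighbours, one step
changes its depth by
\begin{equation}
\Delta x_i=h\,[1-wn_i/4+O(\delta)] .
\label{depth}
\end{equation}
This holds for every flow.

\section{Onset of secondary oscillations}

The limit $\tau\to0$ separates two regimes, and the boundary between
them does not depend on the flow.

\emph{For $D<D_c$, the composition of every cell converges in
probability to the sawtooth $\exp[-\xi\,(t\bmod T_0)]$, and nucleation
is confined to the multiples of $T_0$. For $D>D_c$, there are times
$0<t_-<t_+<T_0$ such that nucleation occurs in $[t_-,t_+]$ with
probability at least $c$ for all small $\tau$. The constants
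$t_\pm$ and $c$ are independent of $\tau$ and of the flow.}

Let $D<D_c$. Then $\sigma_*=D/(\xi+D)$ is smaller than $\theta$. Since
$\bar\sigma_i\le1$, a step without reset gives
\begin{equation}
\sigma_i^{\rm new}-\sigma_*\le[1-(\xi+D)\tau](\sigma_i-\sigma_*).
\end{equation}
Suppose that all cells lie in $[\theta,\theta+\eta]$ at some time,
with $\eta$ small. A cell that is not reset falls below $\theta-\eta$
within a time $C\eta$ and stays there. It then nucleates with
probability at least $\kappa\eta$ in every step. Hence, with
probability tending to one, all cells are reset within a time
$2C\eta$, and they then lie in $[1-O(\eta),1]$.

Diffusion and advection cannot raise the maximum or lower the minimum
of the field. Both ends of this interval thus decay with rate $\xi$.
There is no further nucleation until all cells again lie in
$[\theta,\theta+O(\eta)]$, a time $T_0+O(\eta)$ later. We iterate over
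any fixed number of cycles. The first statement follows because the
initial $\eta$ is arbitrary.

Now let $D>D_c$, and put $\alpha=1/(2w)$. Suppose that nothing
nucleates before $s=1$. By Eq.~\eqref{depth}, all unreset cells then
have $1/2\le x_i\le2$ in the window $1\le s\le1+\alpha$. There are
only $M!$ arrangements of the cells, so one of them occurs in at least
$c/h$ steps of the window.

In this arrangement we take a cell $o$ as origin and choose a list of
centres. The first four are $(\pm2,0)$ and $(0,\pm2)$, whose blocks
cover the eight cells around $o$. Each further centre is any cell
other than $o$ that is not yet covered. We end with $j\le M$ blocks
that cover all cells except $o$, and no centre lies in an earlier
block.

We split the steps with this arrangement into $j$ consecutive groups
of nearly equal size. We require that the centres nucleate in order,
one in each group, and that nothing else nucleates up to the end of
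the window. There are at least $(c/h)^j$ such histories. Each has
probability at least $(h/2)^j(1-2h)^{2M/h}$, so their total
probability is bounded below as $h\to0$.

The surviving cell now has $n_o=4$ wherever the flow takes it. Its
depth decreases with rate $w-1+O(\delta)$. It therefore reaches
$x_o<0$ without nucleating with a probability that is bounded below.
At time $t$ all other cells exceed $1-(\xi+D)t$, while
$\sigma_o\le\theta+(\xi+D)t$. Hence $\sigma_o$ keeps rising, and
nothing nucleates, up to a fixed time $t_->0$.

As long as nothing nucleates, all cells are at most $e^{-\xi t}+o(1)$.
Inserting this bound for $\bar\sigma_o$ in Eq.~\eqref{step} gives
\begin{equation}
\sigma_o(t)\le e^{-\xi t}\,[1-(1-\theta)e^{-Dt}]+o(1).
\end{equation}
At $t=T_0$ the right-hand side is strictly below $\theta$. By
continuity it is also below $\theta$ on an interval that ends at some
$t_+<T_0$. With probability tending to one, $o$ nucleates there unless
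some cell has done so since $t_-$. This proves the second statement.

\section{Transitions between weak and strong diffusion}

We now call a flow \emph{slow} if it leaves the cells in place for a
time much longer than $\delta$. As $\tau\to0$ this covers every fixed
bounded velocity field, since the time to cross a cell does not depend
on $\tau$. The first wave then converges, on bounded intervals of $s$,
to the following process. An unreset cell has depth
\begin{equation}
\frac{{\rm d}x_i}{{\rm d}s}=1-\frac{wn_i}{4},\qquad x_i(0)=0,
\label{wave}
\end{equation}
and it nucleates with rate $(x_i)_+$. Indeed, there are at most $M$
nucleation events, and two of them coincide with probability $O(h)$.
By Eq.~\eqref{depth}, the probability of any given sequence of events
is a Riemann sum for the corresponding probability in this process.
The process is a relative of cooperative sequential adsorption
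\cite{Evans}.

We call a cell \emph{arrested} if it is never reset in this process.
Let $\rho_n$ be the probability that a given cell is arrested and ends
with exactly $n$ reset nearest neighbours.

\emph{We have $\rho_0=0$. For $n=1,\dots,4$ we have $\rho_n>0$ if and
only if}
\begin{equation}
D>D_n=\frac4n\,\frac{\xi\theta}{1-\theta}.
\label{Dn}
\end{equation}
\emph{For small $\epsilon=D/D_n-1>0$,}
\begin{equation}
c\,\epsilon^{\beta_n}\le\rho_n\le C\epsilon^{\beta_n},\quad
(\beta_4,\beta_3,\beta_2,\beta_1)=(4,4,2,1),
\label{beta}
\end{equation}
\emph{with constants independent of $N$. For $D\le D_2$, no connected
cluster of arrested cells contains more than two cells. For $D>D_2$,
any straight row of $L\le N-10$ cells is such a cluster with a
probability bounded below independently of $N$.}

For $\theta=2/3$ the thresholds are $2\xi$, $8\xi/3$, $4\xi$ and
$8\xi$. In particular $D_2=4\xi$.

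For the proof we use the standard representation by Poisson points.
Each cell carries an independent Poisson process of unit intensity in
the quadrant $s,y>0$. It nucleates at its first point with $y<x_i(s)$,
unless it has been reset before. Since $x_i(s)\le s$, only points with
$y<s$ matter.

The number $n_i$ can only grow, and it is zero for an initial stretch
of time. If its final value satisfies $wn_i/4\le1$, the depth is
positive and never decreases. The area under its graph is then
infinite, and the cell cannot survive. An arrested cell thus has
$n_i>4/w$, which is the condition \eqref{Dn}. For $D\le D_2$ this
means $n_i\ge3$. Every arrested cell then has at most one arrested
nearest neighbour, so clusters have at most two cells.

We turn to the upper bound in Eq.~\eqref{beta}, and take
$\epsilon\le1/6$. The slope in Eq.~\eqref{wave} is at least $1/8$ for
$n_i<n$, and it equals $-\epsilon$ for $n_i=n$. Let $s_i$ be the time
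at which the unreset cell $i$ reaches $n_i=n$, with $s_i=\infty$ if
this never happens. Then $x_i(s_i)\ge s_i/8$. If the cell contributes
to $\rho_n$, the triangle under the rest of its graph contains no
Poisson point. This triangle has area at least $s_i^2/(128\epsilon)$,
and its points are independent of the history up to $s_i$. Hence
\begin{equation}
\rho_n\le\big\langle e^{-s_i^2/128\epsilon}\big\rangle
=\int_0^\infty\! e^{-v}\,{\rm P}(s_i^2\le128\epsilon v)\,{\rm d}v .
\label{upper}
\end{equation}

A block that avoids $i$ covers at most one nearest neighbour of $i$.
The event $s_i\le s$ therefore requires $n$ different nearby cells to
nucleate before $s$. Each needs a Poisson point in a triangle of area
$s^2/2$, so ${\rm P}(s_i\le s)\le Cs^{2n}$. Equation~\eqref{upper}
gives $\rho_n\le C\epsilon^n$.

For $n=3$ there is a further restriction. The cell has one arrested
nearest neighbour, which must also end with three reset neighbours. A
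block that avoids this pair covers nearest neighbours on only one of
its four sides. The later of the two times $s_i$ is thus below $s$
with probability at most $Cs^8$. Applying Eq.~\eqref{upper} with this
time gives $\rho_3\le C\epsilon^4$.

\begin{table*}
\caption{Clusters $K$ and nucleation centres used for the lower bound
on $\rho_n$. The origin ends with exactly $n$ reset nearest
neighbours. The number of early centres is $\beta_n$.}
\label{tab1}
\begin{center}
\begin{tabular}{clll}
$n$ & cluster $K$ & early centres & late centres\\ \hline
4 & $(0,0)$ & $(\pm2,0),\ (0,\pm2)$ & none\\
3 & $(0,0),\ (1,0)$ & $(-2,0),\ (3,0),\ (0,\pm2)$ & none\\
2 & $(0,0),\ (\pm1,0)$ & $(0,\pm2)$ & $(\pm3,0)$\\
1 & $(0,0),\ (\pm1,0),\ (0,-1)$ & $(0,2)$ &
$(\pm3,0),\ (\pm2,-2),\ (0,-3)$
\end{tabular}
\end{center}
\end{table*}

For the lower bound we use the configurations of Table~\ref{tab1}. In
each of them, no block contains another centre or a cell of $K$, and
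the blocks together cover every cell that touches $K$ by a side or a
corner. No early block contains a nearest neighbour of a late centre.
Put $s_0=\sqrt\epsilon$ for early centres, $s_0=1$ for late ones, and
again $\alpha=1/(2w)$. We impose three conditions.

(i) Each centre has no point with $y<s\le s_0$, and it has a point in
the rectangle $[s_0,(1+\alpha)s_0]\times[0,s_0/2]$.

(ii) Cells that are neither centres nor in $K$, but lie at most two
rows and two columns away from one of these, have no point with
$y<s\le2$.

(iii) A cell of $K$ has no point with $y<\min\{s,\ell_i(s)\}$. Here
$\ell_i(s)=2\sqrt\epsilon-\epsilon(s-2\sqrt\epsilon)$ if the cell ends
with $n$ reset neighbours, and $\ell_i(s)=3-s/2$ otherwise.

Under these conditions a centre has depth $s_0$ at time $s_0$. Its
depth stays above $s_0/2$ until $(1+\alpha)s_0$, so it nucleates in
this interval. The cells of $K$ that end with $n$ reset neighbours
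have them by the time $2\sqrt\epsilon$. The other cells of $K$ occur
only for $n\le2$. They have three reset neighbours by $s=2$, and then
a slope below $-1/2$. The depths in $K$ are therefore bounded by the
curves in (iii). No cell of $K$ nucleates, and after $s=2$ no block
from outside can reach $K$.

The conditions concern disjoint regions of independent Poisson
processes. The regions that must be empty have bounded total area as
$\epsilon\to0$. Each late rectangle is occupied with probability at
least $c$, and each early one with probability at least $c\,\epsilon$.
This gives $\rho_n\ge c\,\epsilon^{\beta_n}$.

For an arbitrary $D>D_n$ we treat all centres as late, and use
$\ell_i(s)=2-\epsilon(s-2)$ for every cell of $K$. This shows
$\rho_n>0$. For $D>D_2$ the same argument applies to the row
$K=\{1,\dots,L\}\times\{0\}$, with centres $(-1,0)$, $(L+2,0)$, and
$(j,\pm2)$ for odd $j\le L$. Every cell of the row ends with at least
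two reset neighbours. This completes the proof.

\section{Distribution of supersaturation under stirring}

In the opposite extreme the flow applies an independent, uniformly
random permutation in every step. We take $\tau\to0$, and then
$M\to\infty$. Let $k=8$ be the number of cells that are reset together
with a nucleating one, and define
\begin{equation}
A(R)=\ln\frac{1+kR}{(1+k)R},\qquad
B(R)=\frac1k\ln\frac{1+k}{1+kR}.
\end{equation}

\emph{For $D\le D_c$ the first wave resets the whole mixture. For
$D>D_c$ it leaves two peaks, of weight $R$ at $\sigma=\theta$ and of
weight $1-R$ at $\sigma=1$. The weight $R$ is the unique solution in
$(0,1)$ of}
\begin{equation}
\frac{D}{D_c}=\frac{A(R)}{A(R)-B(R)} .
\label{final}
\end{equation}
\emph{It vanishes at $D_c$ with an essential singularity,}
\begin{equation}
R\simeq\frac1{1+k}\exp\Big[-\frac{\ln(1+k)}{k}\,\frac{D}{D-D_c}\Big].
\label{essential}
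\end{equation}

To see this, let $U$ cells be unreset. The conditional mean of $n_i$
is then $4(M-U)/(M-1)$. In Eq.~\eqref{depth}, the deviations from this
mean add up to a martingale with $O(1/h)$ increments of size $O(h)$.
Its variance is $O(h)$, so all unreset cells share one depth $x$ in
the limit. Nucleation occurs with total rate $Ux_+$, and each event
removes on average $1+k(U-1)/(M-1)$ unreset cells.

The fraction $U/M$ thus makes jumps of size $O(1/M)$ at a rate $O(M)$.
Its martingale part has variance $O(1/M)$, and its drift is Lipschitz
for bounded $s$. Gronwall's inequality gives, as in \cite{Kurtz},
convergence of $(x,U/M)$ to the solution of
\begin{equation}
\frac{{\rm d}x}{{\rm d}s}=1-w(1-R),\qquad
\frac{{\rm d}R}{{\rm d}s}=-x_+R(1+kR),
\end{equation}
with $x(0)=0$ and $R(0)=1$.

For $w\le1$ the depth increases forever, and $R\to0$. For $w>1$ we
divide the two equations and obtain, as long as $x>0$,
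\begin{equation}
\frac{x^2}{2}=\int_R^1\frac{1-w+wR'}{R'(1+kR')}\,{\rm d}R'
=wB-(w-1)A .
\end{equation}
As $R$ decreases from $1$, the right-hand side grows until $R=1-1/w$
and then falls to $-\infty$. It has a single zero in $(0,1)$, which is
simple and is therefore reached at finite $s$. There $x$ turns
negative and the wave stops. This is Eq.~\eqref{final}, an analogue of
the final-size relation of an epidemic \cite{KM}.

The ratio $B/A=1-1/w$ is a weighted mean of $R'$ over $[R,1]$. It
increases from $0$ to $1$ with $R$, so $R$ increases from $0$ to $1$
with $D$. For small $R$ we have $A=-\ln[(1+k)R]+O(R)$ and
$B=k^{-1}\ln(1+k)+O(R)$, which yields Eq.~\eqref{essential}. For large
$w$ the weight is nearly constant on $[R,1]$, and $1-R\simeq2/w$.

We can now time the second wave. After the first one, the average
composition is $m=m_1e^{-\xi t}$, with $m_1=1-(1-\theta)R$. The same
averaging argument gives $\dot\sigma_i=-\xi\sigma_i+D(m-\sigma_i)$.
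The arrested peak leaves the threshold with the positive speed
$\xi\theta[w(1-R)-1]$, which outruns the fluctuations of order
$(\tau t)^{1/2}$. It returns at the unique positive root $t_2$ of
\begin{equation}
m_1e^{-\xi t_2}-(m_1-\theta)\,e^{-(\xi+D)t_2}=\theta .
\label{delay}
\end{equation}

As $D$ decreases to $D_c$, the initial speed tends to zero while the
initial acceleration tends to $-\xi D_c$. Hence $t_2\to0$. For large
$D$ we have $m_1-\theta\simeq2\xi\theta/D$. Then $Dt_2$ tends to the
positive root $1.59\ldots$ of $y=2(1-e^{-y})$. The interval between
the first two waves therefore passes through a maximum and eventually
falls like $1/D$. Table~\ref{tab2} shows that it has a maximum between
$3\xi$ and $5\xi$.

\begin{table}
\caption{Roots of Eqs.~\eqref{final} and \eqref{delay} for
$\theta=2/3$ and $k=8$.}
\label{tab2}
\begin{center}
\begin{tabular}{c|ccccc}
$D/\xi$ & 2.5 & 3 & 4 & 5 & 6\\ \hline
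$R$ & 0.047 & 0.130 & 0.272 & 0.379 & 0.460\\
$\xi t_2$ & 0.101 & 0.136 & 0.156 & 0.155 & 0.147
\end{tabular}
\end{center}
\end{table}

\section{Decay of the oscillations}

So far the composition was initially uniform. We now consider a
stirred mixture with a broad distribution $p(\sigma,t)$ on
$[\theta,1]$, in which cells nucleate as soon as they reach $\theta$.
We measure time in units of $1/\xi$, and put $\nu=D/\xi$ and
$\lambda=1+\nu$. The continuity equation is
\begin{gather}
\partial_tp+\partial_\sigma[(\nu m-\lambda\sigma)p]=-kJp,
\label{kin}\\
J=(\lambda\theta-\nu m)\,p(\theta),\quad
(1+k)J=(\lambda-\nu m)\,p(1), \nonumber
\end{gather}
where $m$ is the mean of $p$ and $J$ is the nucleation rate. In this
section we take Eq.~\eqref{kin} as our starting point. For $k=0$ it
describes noise-free integrate-and-fire neurons with electrical
coupling, whose synchronization has been studied for pairs \cite{LR03}
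and, with noise, for populations \cite{OBH09}.

\emph{Let $D>0$. Let the initial density be piecewise continuous,
bounded above and away from zero, and satisfy $\nu m<\lambda\theta$.
Then $p$ converges weakly to the unique steady state of
Eq.~\eqref{kin} as $t\to\infty$. This steady state depends
analytically on $D$.}

The condition on $m$ says that the drift at the threshold points
downward. It always holds for $D<D_c$. The first moment of
Eq.~\eqref{kin} reads
\begin{equation}
\dot m=-m+Jb(m),\qquad b(m)=b_0-km,
\label{mean}
\end{equation}
with $b_0=1-\theta+k$. Since $J$ is proportional to
$\lambda\theta-\nu m$, the condition persists in time. The solution is
constructed along characteristics, in successive intervals of length
$(1-\theta)/\lambda$, during which $p(\theta)$ is determined by cells
that are already present.

We define
\begin{equation}
f(m)=\ln\frac{\lambda-\nu m}{\lambda\theta-\nu m},\qquad
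g(m)=\frac{\lambda b(m)}{m},
\end{equation}
and $\ell=k^{-1}\ln(1+k)$. In a steady state a cell needs the time
$f/\lambda$ to travel from $1$ to $\theta$. The flux drops from
$(1+k)J$ to $J$ on the way, so $Jf/\lambda=\ell$.
Equation~\eqref{mean} gives $\lambda/J=g$. Steady states thus
correspond to the roots of $f=\ell g$. On $(0,\lambda\theta/\nu)$ the
function $f-\ell g$ has a positive derivative and runs from $-\infty$
to $\infty$. There is exactly one root $m_*$, and it is analytic in
$\nu$. We write $r=g(m_*)=f(m_*)/\ell>0$.

To prove convergence we label the cells by their quantiles, as was
done for pulse-coupled oscillators in \cite{MS13}. Let
$Q=\int_0^tJ\,{\rm d}t'$ and $G=\int_\sigma^1p\,{\rm d}\sigma'$. Along
a characteristic $\dot G=J(1+k-kG)$. Hence
\begin{equation}
q=Q+\frac1k\ln\Big(1-\frac{kG}{1+k}\Big)\in[Q-\ell,Q]
\label{label}
\end{equation}
is constant along it. Characteristics approach one another with rate
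$\lambda$, so $u(q)=e^{\lambda t}\partial_q\sigma>0$ does not depend
on time. Differentiating $\sigma=1$ at $q=Q$ and $\sigma=\theta$ at
$q=Q-\ell$ gives
\begin{equation}
\begin{split}
Ju(Q)&=e^{\lambda t}(\lambda-\nu m),\\
Ju(Q-\ell)&=e^{\lambda t}(\lambda\theta-\nu m).
\end{split}
\label{ends}
\end{equation}

We put $Z=e^{\lambda t-rQ}$, $\psi=b(m_*)/b(m)$ and
$\mu=\nu(e^{r\ell}-1)$, and introduce the two functionals
\begin{align}
H&=\int_{Q-\ell}^Q ue^{-rq}\,{\rm d}q
+\frac{\mu m_*b(m_*)}{\lambda b_0}\,Z\psi^{r/k},\\
E&=\int_{Q-\ell}^Q\ln(ue^{-rq})\,{\rm d}q+\gamma\ln(Zm^\lambda),
\end{align}
where $\gamma=-f'(m_*)/g'(m_*)>0$.

By Eq.~\eqref{ends}, the integral in $H$ has the time derivative
$\mu Z(m-m_*)$. By Eq.~\eqref{mean}, the logarithmic derivative of
$Z\psi^{r/k}$ is
\begin{equation}
\lambda-\frac{rm}{b(m)}=-\frac{\lambda b_0(m-m_*)}{m_*b(m)},
\end{equation}
from which $J$ has cancelled. The same two equations give the
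derivative of $E$, and we find
\begin{align}
\dot H&=-\mu Z\,(m-m_*)\,(\psi^{1+r/k}-1),\label{Hdot}\\
\dot E&=J\,\big[f(m)-f(m_*)+\gamma\,(g(m)-g(m_*))\big].
\end{align}

The function $\psi$ increases with $m$ and equals one at $m_*$, so
$\dot H\le-cZ(m-m_*)^2$. In the variable $z=1/m$ the function $g$ is
affine, while $f$ is convex:
\begin{equation}
\frac{{\rm d}^2f}{{\rm d}z^2}
=\frac1{(z-\nu/\lambda\theta)^2}-\frac1{(z-\nu/\lambda)^2}>0 .
\end{equation}
Our choice of $\gamma$ makes $f+\gamma g$ stationary at $m_*$, which
is therefore its minimum. Hence $\dot E\ge0$.

Jensen's inequality and $m\le1$ now give
\begin{equation}
E(0)\le E(t)\le\ell\ln[H(0)/\ell]+\gamma\ln Z .
\end{equation}
Thus $Z$ is bounded away from zero. Since $H>0$, Eq.~\eqref{Hdot}
implies $\int_0^\infty(m-m_*)^2{\rm d}t<\infty$. Moreover
$\dot m\ge-1$. A deviation $|m-m_*|\ge\eta$ at one time therefore
forces a deviation of at least $\eta/2$ on an adjacent interval of
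length $\eta/2$. It follows that $m\to m_*$.

Finally, Eq.~\eqref{mean} gives
${\rm d}Q=({\rm d}m+m\,{\rm d}t)/b(m)$. For any fixed age $t'$, the
increment $Q(t)-Q(t-t')$ thus tends to its steady value $\lambda t'/r$.
The composition of the cells of age $t'$ converges because $m$ does,
and the weight $G$ of the younger cells converges by
Eq.~\eqref{label}. This is weak convergence of $p$.

\section{Discussion and conclusions}

The arrest mechanism proposed in \cite{BV12} produces true
singularities in the continuous-time limit, already on a finite
lattice. Our results bear on three features of the simulations:
\textbf{(a)}~the position of the transition, \textbf{(b)}~the
secondary oscillations, and \textbf{(c)}~the period and the damping.

\textbf{(a)} For $\xi=0.04$, $0.02$ and $0.01$, Eq.~\eqref{Dn} gives
$D_2=0.16$, $0.08$ and $0.04$. These are the three reported values of
$D_{\rm tr}$, obtained here without an adjustable parameter. At $D_2$
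a cell with half of its neighbours in equilibrium is held at the
threshold, and arrested regions can become extended. The length-scale
argument of \cite{BV12} does not involve $\theta$, whereas
$D_2=2\xi\theta/(1-\theta)$. A simulation with $\theta=0.8$, for which
$D_2=8\xi$, could distinguish the two explanations.

\textbf{(b)} Secondary oscillations begin at $D_c$ for every flow.
For $\xi=0.04$ this is $D=0.08$, somewhat below the value $0.1$ at
which they became visible in the simulations. They are indeed very
weak at first. The arrested fraction grows only like $(D-D_c)^4$ in a
slow flow, and more slowly than any power under perfect stirring.

\textbf{(c)} Under stirring, the interval between the first two waves
has a maximum close to $4\xi$ and decreases for strong diffusion. The
steady state of Eq.~\eqref{kin}, in contrast, is analytic and globally
attracting for all $D>0$. In this description the transition is a
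property of synchronized waves, and no bifurcation of the long-time
state accompanies it.

These statements have limits. We locate the transitions by the arrest
of cells as $\tau\to0$, while $D_{\rm tr}$ was defined by the maximum
of the period at finite $\tau$. We have not proved that this maximum
coincides with $D_2$. Nor have we proved that the lattice model
converges to Eq.~\eqref{kin}; the results of the earlier sections do
not use that equation.

In summary, the diffusion-induced transition has an exact onset that
no flow can shift. The flow determines how the transition proceeds
beyond this onset: in four steps with integer exponents when it is
slow, and through a single essential singularity when it stirs
perfectly.

\end{document}
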